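\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{{\bf Parabolic stable pairs and generalized DT invariants: a short proof of the product expansion formula}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\aA}{\mathcal{A}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\pP}{\mathcal{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DTp}{\mathrm{DT}^{\mathrm{par}}}
\newcommand{\Mp}{M_n^{\mathrm{par}}(X,\beta)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
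\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Coh}{Coh}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Toda's formula relating parabolic stable pair invariants on a Calabi-Yau 3-fold to generalized Donaldson-Thomas invariants. It uses neither wall-crossing in a category of pairs nor Joyce's no-poles theorem. A single identity in the Hall algebra of semistable sheaves yields both the absence of poles and the formula. We also give a short construction of the projective moduli space of parabolic stable pairs.
\end{abstract}

\section{Introduction}
This paper gives a new proof of the main result of Toda's paper~\cite{Toda}, the product expansion formula for parabolic stable pair invariants. The usual route to such a formula starts from Joyce's no-poles theorem, which makes generalized Donaldson-Thomas (DT) invariants well defined, and then compares these invariants with counts of pairs. We argue in the opposite direction. Pairs form a scheme, and this fact forces the absence of poles by an induction on the degree. The identity used in the induction, once integrated, is Toda's formula.

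\subsection{Motivation}
Throughout, $X$ is a smooth complex projective 3-fold with
\[
K_X\cong \oO_X, \qquad H^1(X,\oO_X)=0.
\]
For $n\in\ZZ$ and $\beta\in H_2(X,\ZZ)$, the generalized DT invariant $N_{n,\beta}\in\QQ$ of~\cite{JS},~\cite{KS} counts one dimensional semistable sheaves with Euler characteristic $n$ and curve class $\beta$. Its definition, recalled in Subsection~\ref{subsec:Hall}, involves a logarithm in a non-commutative algebra. Toda introduced parabolic stable pairs in order to turn the multiple cover formula
\begin{align}\label{mult}
N_{n,\beta}=\sum_{k\ge 1,\ k|(n,\beta)}\frac{1}{k^2}N_{1,\beta/k}
\end{align}
into a statement about weighted Euler characteristics of schemes. Our aim is to show that this translation needs much less machinery than was used for it.

\subsection{Parabolic stable pairs}
Fix an ample line bundle $\oO_X(1)$ with first Chern class $\omega$, an integer $d>0$, and a divisor $H\in|\oO_X(h)|$, $h>0$, such that
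\begin{align}\label{trans}
H \text{ contains no curve } C \text{ with } \omega\cdot C\le d.
\end{align}
This is the hypothesis on $H$ made in~\cite{Toda}. A one dimensional sheaf $F$ has degree $\omega\cdot[F]$ and slope $\chi(F)/\omega\cdot[F]$. If its degree is at most $d$, then $F\otimes\oO_H$ has finite length, and we regard it as a vector space. A pair
\[
(F,s), \qquad s\in F\otimes\oO_H,
\]
is a \textit{parabolic stable pair} if $F$ is $\omega$-semistable and $s$ has non-zero image in $F''\otimes\oO_H$ for every non-zero quotient $F''$ of $F$ of the same slope. A family over a scheme $T$ consists of a $T$-flat sheaf $\fF$ on $X\times T$ and a section of $\fF|_{H\times T}$, which give a parabolic stable pair on each fiber.

\begin{thm}{\bf \cite[Theorem~2.10]{Toda}}\label{thm:moduli}
If $0<\omega\cdot\beta\le d$, the functor of families of parabolic stable pairs with $\chi(F)=n$ and $[F]=\beta$ is represented by a projective scheme $\Mp$.
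\end{thm}

\subsection{Counting invariants of parabolic stable pairs}
Let $\DTp_{n,\beta}\in\ZZ$ be the Euler characteristic of $\Mp$ weighted by its Behrend function~\cite{Beh}. Fix $\mu\in\QQ$, and let $\Gamma$ be the finite set of $(n,\beta)$ with $\beta$ effective, $0<\omega\cdot\beta\le d$ and $n=\mu(\omega\cdot\beta)$. Let $\Lambda_{\le d}$ be the $\QQ$-algebra spanned by $1$ and the monomials $q^nt^\beta$ with $\beta>0$, where monomials with $\omega\cdot\beta>d$ are set to zero. We put
\[
\DTp(\mu,d)=1+\sum_{(n,\beta)\in\Gamma}\DTp_{n,\beta}\,q^nt^\beta .
\]
The main theorem is the following.

\begin{thm}{\bf \cite[Theorem~1.3]{Toda}}\label{thm:main}
In $\Lambda_{\le d}$ we have
\begin{align}\label{main}
\DTp(\mu,d)=\prod_{(n,\beta)\in\Gamma}
\exp\left((-1)^{\beta\cdot H-1}N_{n,\beta}\,q^nt^\beta\right)^{\beta\cdot H}.
\end{align}
\end{thm}

\begin{cor}\label{cor:mult}
The formula (\ref{mult}) holds for all $(n,\beta)\in\Gamma$ exactly when
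\begin{align}\label{prod}
\DTp(\mu,d)=\prod_{(n,\beta)\in\Gamma}
\left(1-(-1)^{\beta\cdot H}q^nt^\beta\right)^{(\beta\cdot H)N_{1,\beta}}.
\end{align}
\end{cor}

Here is the idea of the proof. Let $e^\epsilon$ be the Hall algebra class of the stack of semistable sheaves, and $\pP$ the class of the scheme of pairs. Let $\LL$ be the class of the affine line, and let $\sigma$ multiply the part of class $\beta$ by $\LL^{\beta\cdot H}$. Each vector $s$ generates a unique subobject of $F$, and this gives
\[
\pP=e^{\sigma(\epsilon)}\ast e^{-\epsilon}=e^D(1),
\qquad D(a)=\sigma(\epsilon)\ast a-a\ast\epsilon .
\]
In class $(n,\beta)$, the right hand side is $(\LL^{\beta\cdot H}-1)\epsilon_{n,\beta}$ plus terms built from smaller classes. The left hand side has no pole at $\LL=1$, so inductively $(\LL-1)\epsilon$ has none. After integration, $D$ becomes multiplication by $-\sum(\beta\cdot H)N_{n,\beta}q^nt^\beta$, and (\ref{main}) follows.

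\subsection{Relation to existing works}
Toda's proof adapts Joyce-Song's proof of their pair formula~\cite[Section~13]{JS}. It constructs a category of pairs, together with its Ext groups, weak stability conditions, moduli stack and Hall algebra. It then extends Joyce-Song's Lie algebra homomorphism to this category, and uses Joyce's theory of virtual indecomposables and the no-poles theorem~\cite[Theorem~8.7]{Joy3}. None of these steps occurs below.

The closest method to ours is that of Bridgeland~\cite{Br1},~\cite{Br2}, who compares curve counting theories inside the Hall algebra of sheaves. Lemma~\ref{lem:reg} is a special case of his semi-classical integration map, and we reproduce his proof. Lemma~\ref{lem:id} is a version of the identity of Engel-Reineke~\cite[Lemma~5.1]{ER}, variants of which he also uses. His method still takes the no-poles theorem as an input~\cite[Theorem~6.3]{Br2}. That theorem has more conceptual proofs by Behrend-Ronagh~\cite{BR} and Bu-Ib\'a\~nez N\'u\~nez-Kinjo~\cite{BIK}. They rest on decompositions of motives of stacks by rank, and give much more than is needed here.

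At the level of generating series, it is familiar that pair invariants determine sheaf invariants recursively; see~\cite{JS}, and~\cite{Moz},~\cite{DM} for motivic formulas for framed objects. On a projective 3-fold, the motivic approach requires orientation data and motivic vanishing cycles. What we believe to be new is the argument of Subsection~\ref{subsec:proof}. It runs the recursion in the non-commutative Hall algebra, before any integration, and so makes the no-poles theorem unnecessary.

As in the proofs of Toda and Bridgeland, the Behrend function is controlled by two identities of Joyce-Song. We need them only for sheaves. The Appendix derives them from the local description of the stack of sheaves as a critical locus, which is also quoted in~\cite{Toda}. Our proof of Theorem~\ref{thm:moduli} applies King's criterion~\cite{King} over the moduli space of semistable sheaves, as is done for framed quiver moduli in~\cite{ER}. This avoids the compactification and the weight estimates of~\cite{Toda}.

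\subsection{Plan of the paper}
Theorem~\ref{thm:moduli} is proved in Section~\ref{sec:moduli}, and Theorem~\ref{thm:main} in Section~\ref{sec:formula}. Section~\ref{sec:mult} treats Corollary~\ref{cor:mult} and the local version of (\ref{main}). No result of~\cite{Toda} is used.

\section{Moduli spaces of parabolic stable pairs}\label{sec:moduli}
Let $\aA\subset\Coh(X)$ consist of $0$ and the one dimensional $\omega$-semistable sheaves of slope $\mu$. It is closed under kernels, cokernels and extensions, and its objects have finite length in $\aA$. For $v=(n,\beta)\in\Gamma$, let $\mM_v$ be the stack of objects of $\aA$ of class $v$. It is a finite type open substack of the stack of coherent sheaves. We write
\[
h_v=\beta\cdot H>0, \qquad x^v=q^nt^\beta .
\]

\subsection{Restriction to the divisor}
For $F\in\aA$ of degree at most $d$, put $\Phi(F)=\Gamma(X,F\otimes\oO_H)$. It is convenient to count $(0,0)$ as a stable pair.

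\begin{lem}\label{lem:Phi}
(i) The functor $\Phi$ is exact, and the spaces $\Phi(F)$ form a vector bundle of rank $h_v$ on $\mM_v$.

(ii) A pair $(F,s)$ is stable if and only if $s\notin\Phi(F')$ for every subobject $F'\subsetneq F$ in $\aA$. A stable pair has no non-trivial automorphism.

(iii) For any $s\in\Phi(F)$, there is exactly one subobject $F'\subset F$ in $\aA$ such that $s\in\Phi(F')$ and $(F',s)$ is stable.
\end{lem}
\begin{proof}
(i) By (\ref{trans}), the kernel of $F(-H)\to F$ is zero dimensional, so it vanishes by purity. Thus $\mathcal{T}or_1(F,\oO_H)=0$, which gives exactness, and $\dim\Phi(F)=\chi(F)-\chi(F(-H))=h_v$. For a flat family $\fF$ over $T$, the map $\fF(-H)\to\fF$ is injective on fibers, so its cokernel is $T$-flat. The cokernel has support finite over $T$. Hence its push-forward to $T$ is locally free and commutes with base change.

(ii) The non-zero quotients of slope $\mu$ are the $F/F'$ with $F'\subsetneq F$ in $\aA$, so the first claim follows from (i). If an automorphism $g$ fixes $s$, then $s\in\Phi(\Ker(g-1))$, and stability gives $g=1$.

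(iii) By exactness, $\Phi(F_1\cap F_2)=\Phi(F_1)\cap\Phi(F_2)$ for subobjects $F_1,F_2\subset F$. So among the subobjects $F'$ with $s\in\Phi(F')$ there is a unique minimal one. By (ii), minimality means that $(F',s)$ is stable.
\end{proof}

\subsection{Construction of the moduli space}
We use three standard facts of geometric invariant theory.
\begin{itemize}
\item \cite[Section~4.3]{HL}. Let $m\gg0$, let $V$ be a vector space of dimension $m(\omega\cdot\beta)+n$, and put $G=\GL(V)$. Let $U$ be the open subscheme of the Quot scheme consisting of quotients $\rho\colon V\otimes\oO_X(-m)\twoheadrightarrow F$ with $F\in\mM_v$ which induce $V\cong H^0(F(m))$. Then $\mM_v=[U/G]$, and there is a good quotient $U\to M$ with $M$ projective.
\item \cite[Section~2]{King}. Let $G$ act on an affine scheme $Y$ of finite type, and let $\theta$ be a character. A point $y$ is $\theta$-semistable if and only if $\langle\theta,\lambda\rangle\ge0$ for every one parameter subgroup $\lambda$ such that $\lim_{\tau\to0}\lambda(\tau)y$ exists. The semistable locus is open, with good quotient $\Proj\bigoplus_{k\ge0}\CC[Y]^{G,\theta^k}$. (King treats representations; the general case follows by an equivariant closed embedding.)
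\item \cite[Section~4.2]{HL}. By Luna's slice theorem, a good quotient by $G$ is a principal $G$-bundle if all stabilizers are trivial.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:moduli}]
Take $\mu=n/\omega\cdot\beta$. By boundedness, we may choose $m$ so that $F'(m)$ is globally generated and has no $H^1$ for all $F'\in\aA$ of degree at most $d$. Let $W\to U$ be the total space of $\Phi$, with the action $g(\rho,s)=(\rho g^{-1},s)$. Then $[W/G]$ is the stack of all pairs $(F,s)$ with $F\in\mM_v$. The map $W\to M$ is affine and invariant, so we can apply King's criterion over affine open subsets of $M$. We claim that $(\rho,s)$ is $\det$-semistable if and only if $(F,s)$ is stable.

Let $\lambda$ have weight spaces $V_k$, and let $F_{\ge k}\subset F$ be generated by $V_{\ge k}$. The family of quotients $\lambda(\tau)\rho$ extends flatly across $\tau=0$ as the Rees sheaf
\[
\bigoplus_k\tau^{-k}F_{\ge k}\subset F[\tau,\tau^{-1}],
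\]
with central fiber $\bigoplus_k F_{\ge k}/F_{\ge k+1}$. This limit lies in $U$ exactly when
\[
F_{\ge k}\in\aA \quad\text{and}\quad V_{\ge k}=H^0(F_{\ge k}(m)) \quad\text{for all } k.
\]
In that case $\Phi$ of the Rees sheaf is $\bigoplus_k\tau^{-k}\Phi(F_{\ge k})$, so $s$ extends across $\tau=0$ exactly when $s\in\Phi(F_{\ge0})$.

If $(F,s)$ is stable and the limit exists in $W$, it follows that $F_{\ge0}=F$ and $V_{\ge0}=V$. Hence $\langle\det,\lambda\rangle\ge0$. If $(F,s)$ is not stable, choose $F'\subsetneq F$ in $\aA$ with $s\in\Phi(F')$. Give weight $0$ to $H^0(F'(m))$ and weight $-1$ to a complement in $V$. Then the limit exists and $\langle\det,\lambda\rangle<0$. This proves the claim.

The scalars in $G$ act with weight one on the fibers of $W\to U$, so $W/\!\!/G=U/\!\!/G=M$. Therefore the good quotient of the semistable locus $W^{\rm ss}$ is projective over $M$, hence projective. By Lemma~\ref{lem:Phi}~(ii), the stabilizers on $W^{\rm ss}$ are trivial. So this quotient represents $[W^{\rm ss}/G]$, which is the moduli functor.
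\end{proof}

\section{Product expansion formula}\label{sec:formula}
\subsection{Behrend functions}
Behrend functions of schemes and stacks are multiplicative under products, and change by $(-1)^r$ under pull-back by a smooth map of relative dimension $r$; see~\cite{Beh},~\cite[Section~4.1]{JS}. Let $\nu$ be the Behrend function of the stack of coherent sheaves on $X$. Since $\Mp$ is open in a vector bundle of rank $h_v$ over $\mM_v$, we have
\begin{align}\label{sign}
\int_{(F,s)\in\Mp}\nu(F)\,d\chi=(-1)^{h_v}\DTp_v .
\end{align}
For $F_1,F_2\in\aA$, put $r_{ij}=\dim\Hom(F_i,F_j)$ and $e_{ij}=\dim\Ext^1(F_i,F_j)$. Serre duality and Riemann-Roch give
\begin{align}\label{RR}
r_{12}-e_{12}+e_{21}-r_{21}=\chi(F_1,F_2)=0.
\end{align}
In this case Joyce-Song's identities~\cite[Theorem~5.11]{JS} read
\begin{gather}
\nu(F_1\oplus F_2)=\nu(F_1)\nu(F_2), \label{B1}\\
\int_{\PP\Ext^1(F_2,F_1)}\nu\,d\chi-\int_{\PP\Ext^1(F_1,F_2)}\nu\,d\chi
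=(e_{21}-e_{12})\,\nu(F_1\oplus F_2), \label{B2}
\end{gather}
where $\nu$ is evaluated on the middle term of an extension. A proof is included in the Appendix.

\subsection{Hall algebra}\label{subsec:Hall}
We recall the definitions from~\cite{Joy2},~\cite[Sections~3,~4]{Br1}. Let $p(Z)\in\QQ(z)$ be the virtual Poincar\'e function of a finite type stack $Z$ with affine stabilizers. We normalize it so that $\LL:=p(\mathbb{A}^1)=z^2$, and so that for a scheme $Y$ the polynomial $p(Y)$ takes the value $\chi(Y)$ at $z=1$.

Let $\mM$ be the stack of objects of $\aA$. The Hall algebra is the $\QQ(z)$-vector space spanned by symbols $[Z\to\mM]$, with $Z$ as above, modulo the following relations:
\begin{itemize}
\item symbols are additive under stratification of $Z$;
\item $[Z'\to\mM]=[Z\to\mM]$ if there is a representable map $Z'\to Z$ over $\mM$ which is an equivalence on $\CC$-points;
\item $[Z'\to Z\to\mM]=p(Y)[Z\to\mM]$ if $Z'\to Z$ becomes a Zariski locally trivial fibration with fiber $Y$ after pull-back to any scheme.
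\end{itemize}
The product $[Z_1\to\mM]\ast[Z_2\to\mM]$ is the stack of exact sequences $0\to F_1\to F\to F_2\to0$ with $F_i$ parameterized by $Z_i$, mapped to $\mM$ by $F$. It is associative and graded by $(n,\beta)$, and the zero sheaf is the unit. Let $\hH$ be the quotient by the components with $\omega\cdot\beta>d$. Elements of $\hH$ without constant term are nilpotent, so all the series below are finite sums.

We set
\[
\delta=1+\sum_{v\in\Gamma}[\mM_v\to\mM], \qquad
\epsilon=\log\delta=\sum_{v\in\Gamma}\epsilon_v .
\]
The Behrend function defines a $\QQ(z)$-linear map
\[
p_\nu\colon\hH\to\QQ(z), \qquad
[Z\stackrel{f}{\to}\mM]\mapsto\sum_{k\in\ZZ}k\cdot p\left((\nu\circ f)^{-1}(k)\right),
\]
and the generalized DT invariant is
\begin{align}\label{defN}
N_v=-\lim_{z\to1}\,(\LL-1)\,p_\nu(\epsilon_v).
\end{align}
This is the standard residue form of Joyce-Song's definition; see~\cite[Section~3.3]{Tcon},~\cite[Section~1]{BIK}. (In~\cite{JS}, $\epsilon_v$ is first rewritten as a combination of stacks $Y\times B\CC^{\ast}$, each of which contributes $-\int_Y\nu\,d\chi$. This agrees with (\ref{defN}) because $p(B\CC^{\ast})=(\LL-1)^{-1}$.) We do not assume that the limit exists. This will be proved along with the theorem.

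\subsection{Regular elements}
Let $A\subset\QQ(z)$ be the ring of rational functions with no pole at $z=1$. Let $R\subset\hH$ be the $A$-span of the symbols $[Y\to\mM]$ with $Y$ a scheme. Then $p_\nu(R)\subset A$, so we can define
\[
I\colon R\to\Lambda_{\le d}, \qquad I(a)=\sum_{v\in\Gamma\cup\{0\}}p_\nu(a_v)|_{z=1}\,x^v .
\]
For a scheme $Y$ over $\mM_v$ we have $I[Y\to\mM]=(\int_Y\nu\,d\chi)x^v$. For $a,b\in\hH$ we write
\[
\{a,b\}=\frac{a\ast b-b\ast a}{\LL-1}.
\]

\begin{lem}\label{lem:reg}
If $a,b\in R$, then $a\ast b$ and $\{a,b\}$ lie in $R$, and
\[
I(a\ast b)=I(a)I(b), \qquad I(\{a,b\})=0 .
\]
\end{lem}
\begin{proof}
We may assume that $a$ and $b$ are given by families $F_1$ and $F_2$ over varieties $Y_1$ and $Y_2$, of fixed classes with total degree at most $d$. Stratify $Y_1\times Y_2$ by affine varieties $S$ on which the relative Ext sheaves of the two families, in both orders, are free and commute with base change.

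Over $S$, the stack of sequences $0\to F_1\to F\to F_2\to0$ is the quotient of the bundle $\Ext^1(F_2,F_1)$ by the trivial action of the vector group $\Hom(F_2,F_1)$; see~\cite[Section~6]{Br1}. Let $[S]$ denote the family $F_1\oplus F_2$, and let $[P_{ij}]$ denote the universal extension over the projective bundle $P_{ij}=\PP\Ext^1(F_i,F_j)$ on $S$. Separating the zero section from its complement, we see that $S$ contributes
\[
\LL^{-r_{21}}\left([S]+(\LL-1)[P_{21}]\right)
\]
to $a\ast b$. This lies in $R$, and its image under $I$ is $I[S]$. Summing over $S$ and using (\ref{B1}), we get $I(a\ast b)=I(a)I(b)$.

Exchanging the two families, we find that $S$ contributes
\[
\frac{\LL^{-r_{21}}-\LL^{-r_{12}}}{\LL-1}[S]+\LL^{-r_{21}}[P_{21}]-\LL^{-r_{12}}[P_{12}]
\]
to $\{a,b\}$. This also lies in $R$. By (\ref{B2}), its image under $I$ is
\[
(r_{12}-r_{21}+e_{21}-e_{12})\,I[S],
\]
which vanishes by (\ref{RR}).
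\end{proof}

\subsection{Proof of the formula}\label{subsec:proof}
By Theorem~\ref{thm:moduli}, forgetting $s$ gives an element
\[
\pP=1+\sum_{(n,\beta)\in\Gamma}[\Mp\to\mM]\in R.
\]
Let $\sigma\colon\hH\to\hH$ multiply the component of class $(n,\beta)$ by $\LL^{\beta\cdot H}$. It is an algebra automorphism.

\begin{lem}\label{lem:id}
We have $\pP\ast\delta=\sigma(\delta)$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:Phi}~(i), $\sigma(\delta)$ is the class of the stack of all pairs $(F,s)$ with $s\in\Phi(F)$. The product $\pP\ast\delta$ is the class of the stack of data $(F'\subset F,s)$ with $(F',s)$ stable. Forgetting $F'$ is a representable map over $\mM$ from the second stack to the first. It is an equivalence on $\CC$-points by Lemma~\ref{lem:Phi}~(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define a linear operator $D$ on $\hH$ by
\[
D(a)=\sigma(\epsilon)\ast a-a\ast\epsilon .
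\]
Left and right multiplications commute, so Lemma~\ref{lem:id} gives
\begin{align}\label{key}
\pP=e^{\sigma(\epsilon)}\ast e^{-\epsilon}=e^D(1).
\end{align}
Put
\[
\eta_v=(\LL-1)\epsilon_v, \qquad c_v=1+\LL+\cdots+\LL^{h_v-1}.
\]
The value of $c_v$ at $z=1$ is $h_v>0$, so $c_v$ is a unit of $A$. Since $\sigma(\epsilon_v)-\epsilon_v=c_v\eta_v$, we have $D=\sum_{v\in\Gamma}D_v$, where
\begin{align}\label{Dv}
D_v(a)=c_v\,\eta_v\ast a+\{\eta_v,a\}.
\end{align}

We first show that $\eta_v\in R$, by induction on $\omega\cdot\beta$. The component of (\ref{key}) of class $v$ is
\[
\pP_v=c_v\eta_v+\sum_{k\ge2}\frac{1}{k!}
\sum_{\substack{v_1+\cdots+v_k=v\\ v_i\in\Gamma}}D_{v_1}\cdots D_{v_k}(1).
\]
Each $v_i$ has smaller degree than $v$, so $\eta_{v_i}\in R$. By (\ref{Dv}) and Lemma~\ref{lem:reg}, each $D_{v_i}$ then preserves $R$, and the double sum lies in $R$. As $\pP_v\in R$ and $c_v$ is a unit, we conclude that $\eta_v\in R$. In particular the limit (\ref{defN}) exists, and $I(\eta_v)=-N_vx^v$.

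Now (\ref{Dv}) and Lemma~\ref{lem:reg} show that $D$ preserves $R$, and that
\[
I(Da)=\Bigl(-\sum_{v\in\Gamma}h_vN_vx^v\Bigr)I(a) \qquad (a\in R).
\]
Applying $I$ to (\ref{key}) and using (\ref{sign}), we obtain
\[
1+\sum_{v\in\Gamma}(-1)^{h_v}\DTp_v\,x^v=\exp\Bigl(-\sum_{v\in\Gamma}h_vN_vx^v\Bigr).
\]
The ring automorphism $x^v\mapsto(-1)^{h_v}x^v$ turns this into (\ref{main}).
\end{proof}

\section{Multiple cover formula}\label{sec:mult}
\subsection{Translation to parabolic stable pairs}
\begin{proof}[Proof of Corollary~\ref{cor:mult}]
By Theorem~\ref{thm:main}, the coefficient of $x^v$ in $\log\DTp(\mu,d)$ is $(-1)^{h_v-1}h_vN_v$. In the logarithm of the right hand side of (\ref{prod}), the same coefficient is
\[
-\sum_{k|v}\frac{h_v}{k}N_{1,\beta/k}\frac{(-1)^{h_v}}{k}
=(-1)^{h_v-1}h_v\sum_{k|v}\frac{1}{k^2}N_{1,\beta/k}.
\]
Since $h_v\neq0$, the two agree exactly when (\ref{mult}) holds for $v$.
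\end{proof}

\subsection{Local invariants}
Let $C\subset X$ be a reduced curve. Instead of (\ref{trans}), assume only that $H$ contains no component of $C$. For an effective one cycle $\gamma$ supported on $C$, the invariants $\DTp_{n,\gamma}$ and $N_{n,\gamma}$ are defined by restricting to sheaves with fundamental cycle $\gamma$, while keeping the Behrend functions of the ambient moduli spaces.

\begin{thm}
With $(n,\gamma)$ ranging over $\gamma>0$ and $n=\mu(\omega\cdot\gamma)$, we have
\[
1+\sum_{(n,\gamma)}\DTp_{n,\gamma}\,q^nt^\gamma
=\prod_{(n,\gamma)}\exp\left((-1)^{\gamma\cdot H-1}N_{n,\gamma}\,q^nt^\gamma\right)^{\gamma\cdot H}.
\]
\end{thm}
\begin{proof}
The condition that $F\otimes\oO_H$ has finite length is open, and depends only on the S-equivalence class of $F$. It therefore defines the preimage in $U$ of an open subscheme $M^\circ\subset M$. Section~\ref{sec:moduli} applies over $M^\circ$. It shows that parabolic stable pairs form a scheme projective over $M^\circ$, which is open in a vector bundle over an open substack of $\mM$.

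Sheaves supported on $C$ are closed under subobjects, quotients and extensions, and fundamental cycles are additive. So Section~\ref{sec:formula} applies to these sheaves, with the grading by $(n,\gamma)$ and the same function $\nu$. This proves the formula up to degree $d$, for every $d$.
\end{proof}

\appendix
\section{The Behrend function identities}
We prove (\ref{B1}) and (\ref{B2}) for non-zero $F_1,F_2\in\aA$; the other cases are trivial. No novelty is claimed here. The set-up and the proof of (\ref{B1}) follow~\cite[Section~10]{JS}, and the passage to quotients in the proof of (\ref{B2}) is an idea from~\cite[Section~4.4]{KS}. Write $\psi_f(y)$ for the Euler characteristic of the Milnor fiber of a holomorphic function $f$ at $y$. We use the following results.
\begin{itemize}
\item[(a)] \cite[Theorem~5.5]{JS}. Let $E\in\Coh(X)$, let $\CC^{\ast}\subset\Aut(E)$ be a subgroup, and put $V=\Ext^1(E,E)$. There is a $\CC^{\ast}$-equivariant flat family $E_y$ over a quasi-projective scheme $S$, with fiber $E$ at a fixed point $o$. Its classifying map is smooth, and its Kodaira-Spencer map identifies $T_oS$ with $V$. Compatibly with this identification, an invariant analytic neighborhood of $o$ is equivariantly isomorphic to $\Crit(f)$. Here $f$ is an invariant holomorphic function on an invariant neighborhood of $0\in V$, with $f(0)=0$.
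\item[(b)] \cite{Beh},~\cite[Section~1.2]{JS}. The Behrend function of $\Crit(f)$ is $(-1)^{\dim V}(1-\psi_f)$.
\item[(c)] \cite[Section~4.2]{Dim}. Nearby cycles commute with proper push-forward. In particular, if $\pi\colon Y\to Z$ is proper and $B$ is the Milnor fiber of a function $g$ at $0\in Z$, then $\chi(\pi^{-1}B)=\int_{\pi^{-1}(0)}\psi_{g\circ\pi}\,d\chi$.
\end{itemize}
Apply (a) to $E=F_1\oplus F_2$, with $\CC^{\ast}$ scaling $F_1$. The weight spaces of $V$, of weights $0$, $1$ and $-1$, are
\[
V_0=\bigoplus_{i=1,2}\Ext^1(F_i,F_i), \quad V_+=\Ext^1(F_2,F_1), \quad V_-=\Ext^1(F_1,F_2).
\]
The classifying map has relative dimension $\dim\End(E)$, so (b) gives
\begin{align}\label{nupsi}
\nu(E_y)=\kappa\,(1-\psi_f(y)), \qquad \kappa=(-1)^{\dim\End(E)+\dim V}.
\end{align}

\begin{proof}[Proof of (\ref{B1})]
Near $o$, the fixed subscheme of $S$ is $\Crit(f|_{V_0})$. Over it the family splits by weights into deformations of $F_1$ and $F_2$. The resulting map to the product of two stacks of sheaves is smooth at $o$. Indeed, along a small extension of Artin rings, lifts of a point of $S$ correspond bijectively and equivariantly to lifts of the sheaf, by (a). So a direct sum of lifts comes from a fixed lift.

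This map is an isomorphism on tangent spaces, so its relative dimension is $r_{11}+r_{22}$. By (\ref{RR}), $(-1)^{r_{11}+r_{22}+\dim V_0}=\kappa$. Hence
\[
\nu(F_1)\nu(F_2)=\kappa\,(1-\psi_{f|_{V_0}}(0)).
\]
The unit circle acts on the Milnor fiber of $f$ at $0$, and the fixed locus is the Milnor fiber of $f|_{V_0}$. Therefore
\begin{align}\label{loc}
\psi_f(0)=\psi_{f|_{V_0}}(0),
\end{align}
and (\ref{B1}) follows from (\ref{nupsi}).
\end{proof}

\begin{proof}[Proof of (\ref{B2})]
Since $T_0\Crit(f)=V$, the function $f$ has no terms of degree at most two. An invariant monomial of degree at least three vanishes to order two along $V_+$ and along $V_-$. Hence $V_\pm\subset\Crit(f)$. For $0\neq y\in V_\pm$, the equivariant family over the orbit closure $\CC y$ is the Rees family of a filtration of $E_y$ with graded pieces $F_1$ and $F_2$. Its Kodaira-Spencer class at $0$ is the extension class of this filtration. Thus $E_y$ is the extension with class $y$.

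The affine quotient of $V$ is
\[
Z=V_0\times\{\text{tensors of rank}\le1\text{ in }V_+\otimes V_-\},
\]
and $f$ descends to a holomorphic function $g$ near $0\in Z$. Let $Y_\pm=\{y\in V: y_\pm\neq0\}/\CC^{\ast}$. The maps $\pi_\pm\colon Y_\pm\to Z$ are proper. They are isomorphisms over $Z\setminus V_0$, and $\pi_\pm^{-1}(V_0)=V_0\times\PP(V_\pm)$. The quotient maps to $Y_\pm$ are smooth, so $\psi_{g\circ\pi_\pm}([y])=\psi_f(y)$. Let $B$ be the closed Milnor fiber of $g$ at $0$. By (c) and (\ref{loc}),
\begin{align*}
\int_{\PP(V_+)}\psi_f\,d\chi-\int_{\PP(V_-)}\psi_f\,d\chi
&=\chi(\pi_+^{-1}B)-\chi(\pi_-^{-1}B)\\
&=(e_{21}-e_{12})\,\chi(B\cap V_0)
=(e_{21}-e_{12})\,\psi_f(0).
\end{align*}
Together with (\ref{nupsi}), this is (\ref{B2}).
\end{proof}

\begin{thebibliography}{99}
\bibitem{Beh} K.~Behrend, \textit{Donaldson-Thomas type invariants via microlocal geometry}, Ann. of Math. \textbf{170} (2009).
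\bibitem{BR} K.~Behrend and P.~Ronagh, \textit{The inertia operator on the motivic Hall algebra}, Compos. Math. \textbf{155} (2019).
\bibitem{Br1} T.~Bridgeland, \textit{An introduction to motivic Hall algebras}, Adv. Math. \textbf{229} (2012).
\bibitem{Br2} T.~Bridgeland, \textit{Hall algebras and curve-counting invariants}, J. Amer. Math. Soc. \textbf{24} (2011).
\bibitem{BIK} C.~Bu, A.~Ib\'a\~nez N\'u\~nez and T.~Kinjo, \textit{Intrinsic Donaldson-Thomas theory II. Stability measures and invariants}, arXiv:2502.20515.
\bibitem{DM} B.~Davison and S.~Meinhardt, \textit{Donaldson-Thomas theory for categories of homological dimension one with potential}, arXiv:1512.08898.
\bibitem{Dim} A.~Dimca, \textit{Sheaves in topology}, Springer, 2004.
\bibitem{ER} J.~Engel and M.~Reineke, \textit{Smooth models of quiver moduli}, Math. Z. \textbf{262} (2009).
\bibitem{HL} D.~Huybrechts and M.~Lehn, \textit{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.
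\bibitem{Joy2} D.~Joyce, \textit{Configurations in abelian categories II. Ringel-Hall algebras}, Adv. Math. \textbf{210} (2007).
\bibitem{Joy3} D.~Joyce, \textit{Configurations in abelian categories III. Stability conditions and identities}, Adv. Math. \textbf{215} (2007).
\bibitem{JS} D.~Joyce and Y.~Song, \textit{A theory of generalized Donaldson-Thomas invariants}, Mem. Amer. Math. Soc. \textbf{217} (2012).
\bibitem{King} A.~King, \textit{Moduli of representations of finite dimensional algebras}, Quart. J. Math. \textbf{45} (1994).
\bibitem{KS} M.~Kontsevich and Y.~Soibelman, \textit{Stability structures, motivic Donaldson-Thomas invariants and cluster transformations}, arXiv:0811.2435.
\bibitem{Moz} S.~Mozgovoy, \textit{Wall-crossing formulas for framed objects}, arXiv:1104.4335.
\bibitem{Tcon} Y.~Toda, \textit{Curve counting invariants around the conifold point}, J. Differential Geom. \textbf{89} (2011).
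\bibitem{Toda} Y.~Toda, \textit{Multiple cover formula of generalized DT invariants I: parabolic stable pairs}, arXiv preprint, August 2011.
\end{thebibliography}

\end{document}
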